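\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ch}{\operatorname{Ch}}

\begin{document}

\title{Universal doublon subspaces and exact bulk--edge correspondence in complete flat-band systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which band structures an on-site interaction can create for two bosons when all single-particle bands are flat.
The Creutz ladder is extended to any regular graph, and the two-particle problem is solved without band projection.
Every finite-range tight-binding model, in any dimension and with any disorder or boundary, then appears as an exact doublon subspace, up to a monotone rescaling of the energy.
A uniform interaction of either sign and any strength suffices, and no other two-particle state enters the energy window of the subspace.
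In particular, caged particles form doublon bands with any Chern number.
We also prove the bulk--edge correspondence for two bosons in an arbitrary two-dimensional Hubbard model, in every gap that avoids the noninteracting bulk and edge spectra.
Finally, for the ladder with alternating interactions, we find all edge modes of the doublon subspace at every coupling, together with a topological transition that the band projection misses.
\end{abstract}

\maketitle

\section{Introduction}
A flat band leaves the motion of particles entirely to their interactions.
The extreme case is a complete flat-band system, such as the dice lattice at half flux \cite{Vidal0} or the Creutz ladder \cite{Creutz}, where a single particle is confined to an Aharonov--Bohm cage.
An on-site interaction lets a pair escape \cite{Vidal1}, as has been observed with microwave photons \cite{Martinez}.
The single-particle topology of these systems is restricted: for periodic finite-range hopping, an isolated flat band has zero Chern number \cite{Chen}.

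One may therefore ask how much topology the mobile pairs, or doublons, can have.
Kuno, Mizoguchi and Hatsugai \cite{KMH} projected a weak alternating interaction onto the lower band of the Creutz ladder.
They obtained a Su--Schrieffer--Heeger (SSH) chain of doublons embedded in the two-particle space, and checked its bulk--edge correspondence (BEC) \cite{Hatsugai} numerically.
Related edge modes occur in the diamond chain \cite{Pelegri1}.
For the uniform ladder, the two-particle Bloch Hamiltonian and some compact edge states are known at all couplings \cite{Flannigan,Pelegri2}.
These studies are one-dimensional.

In two dimensions, Chern bands of pairs have been computed in models whose single particles already have Chern bands \cite{Salerno1,Okuma,Iskin,Alyuruk}.
Effective lattices for strongly bound pairs have been designed with off-site interactions \cite{Salerno2}.
Most recently, excitons were shown to form topological bands even when the electron and hole bands are trivial \cite{Hwang,Zheng}.
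The BEC for pairs is less settled.
It can fail in one dimension \cite{Gorlach,Peng}.
In two dimensions it has been examined in particular models \cite{Salerno1,Okuma} and stated as an expectation for Hubbard bound states \cite{Alyuruk}, but we know of no general proof.

In this work we obtain three results, none of which uses a weak- or strong-coupling approximation.
First, complete flat-band systems are {\it universal}: every finite-range one-body Hamiltonian is exactly embedded as a doublon subspace by a uniform on-site interaction.
Second, the BEC holds for two bosons in two-dimensional Hubbard models, whether or not the bands are flat or the system is periodic.
Third, the model of Ref.~\cite{KMH} has an exact SSH form at every coupling, which gives the phase diagram of its doublon edge modes.

Sections II and III define the model and its interaction.
Section IV solves the two-particle problem, and Sec.~V proves universality.
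The BEC is the subject of Sec.~VI.
Section VII returns to the modulated ladder, and Sec.~VIII concludes.

\section{Creutz network}
Take a finite or infinite graph in which every vertex has degree $z\ge2$.
Parallel edges are allowed, but loops are not.
Each edge $e$ has an orientation $x\to y$ and a phase $\theta_e$, and carries a rung of two bosonic sites $a_e,b_e$.
Define
\begin{gather}
r^\dagger_{x,e}=\frac{a^\dagger_e+b^\dagger_e}{\sqrt2},\qquad
r^\dagger_{y,e}=e^{i\theta_e/2}\,\frac{a^\dagger_e-b^\dagger_e}{\sqrt2},\label{r}\\
W^\dagger_x=\frac1{\sqrt z}\sum_{e\ni x}r^\dagger_{x,e}.
\end{gather}
The modes $r_{x,e}$ form an orthonormal basis.
We call the $z$ modes attached to $x$ the cage of $x$.
The Creutz network is the hopping model
\begin{equation}
H_0=\frac\Delta2\sum_e(a_e^\dagger a_e+b_e^\dagger b_e)-\Delta\sum_xW_x^\dagger W_x
\end{equation}
with $\Delta>0$.
Its one-body Hamiltonian is $h=\Delta(\frac12-P)$, where $P$ projects onto the compact states $|W_x\rangle$.
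On every site $i$ we have $P_{ii}=1/z$.

The only single-particle energies are $\pm\Delta/2$.
In the basis (\ref{r}), $h$ is a sum of identical decoupled cages, whatever the phases $\theta_e$.
Building flat lattices by local rotations is a known device \cite{Danieli}, and the rungs play the role of the half-flux rhombi in Josephson arrays \cite{Doucot,Ioffe}.

The ladder is the case of a chain, with rung $j$ oriented from vertex $j$ to $j-1$, $\theta_j=\pi$, and $\Delta=4t_1$.
Replacing $b^\dagger$ by $ib^\dagger$ then turns $W_j^\dagger$ into the lower-band state of Ref.~\cite{KMH}, whose hopping amplitude is $t_1$.

\section{On-site interaction without band projection}
The full Hamiltonian is
\begin{equation}
H=H_0+\sum_e\frac{U_e}2\left(a_e^{\dagger2}a_e^2+b_e^{\dagger2}b_e^2\right).
\end{equation}
Our $U_e$ is twice the coupling of Ref.~\cite{KMH}.
From now on $H$ and $H_0$ act on two bosons, described by symmetric tensors.
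With the isometry $J|i\rangle=|i\rangle\otimes|i\rangle$ and the diagonal matrix $V$ of on-site couplings,
\begin{equation}
H=H_0+JVJ^\dagger,\qquad H_0=h\otimes1+1\otimes h.\label{H}
\end{equation}

For $|e,\pm\rangle=(|a_e\rangle\pm|b_e\rangle)/\sqrt2$, Eq.~(\ref{r}) gives
\begin{align}
J|e,+\rangle&=\frac{r_{x,e}\otimes r_{x,e}+e^{-i\theta_e}r_{y,e}\otimes r_{y,e}}{\sqrt2},\label{Jp}\\
J|e,-\rangle&=e^{-i\theta_e/2}\,\frac{r_{x,e}\otimes r_{y,e}+r_{y,e}\otimes r_{x,e}}{\sqrt2}.\label{Jm}
\end{align}
Hence $H$ preserves the span of all states with both particles in a common cage, which we call the doublon subspace.
It also preserves each sector $\{x,y\}$ with one particle in each of two given cages.
This is the local parity conservation of Refs.~\cite{Doucot,Tovmasyan}.

Write $H_0=\sum_s s\Delta\,\Pi_s$ with $s=-,0,+$ and $\Pi_-=P\otimes P$.
Set $X=J^\dagger\Pi_-J$.
Its elements $X_{ij}=P_{ij}^2$ are the familiar weak-coupling pair amplitudes \cite{Torma}.
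Here $X$ controls the other two projectors as well.
Indeed, $2\Pi_-+\Pi_0=P\otimes1+1\otimes P$, and $J^\dagger(P\otimes1+1\otimes P)J=2/z$.
Together with $\sum_s\Pi_s=1$, this yields
\begin{gather}
J^\dagger\Pi_sJ=w_s(X),\label{w}\\
w_-(\mu)=\mu,\quad w_0(\mu)=\tfrac2z-2\mu,\quad w_+(\mu)=1-\tfrac2z+\mu.\nonumber
\end{gather}

To evaluate $X$, define $M|e,+\rangle=|x\rangle+e^{-i\theta_e}|y\rangle$.
Then
\begin{equation}
MM^\dagger=z+A,\qquad A=\sum_{e:\,x\to y}e^{i\theta_e}|x\rangle\langle y|+\mathrm{h.c.}
\end{equation}
Thus $A$ is the tight-binding Hamiltonian of the graph with Peierls phases $\theta_e$.
By Eq.~(\ref{Jp}), the overlap of $W_x\otimes W_x$ with $J|e,+\rangle$ is $M_{xe}/(\sqrt2z)$.
Therefore
\begin{equation}
X=\frac{M^\dagger M}{2z^2}\oplus X',\label{X}
\end{equation}
where $X'$ acts on the states $|e,-\rangle$.
In the sector $\{x,y\}$, $\Pi_-$ projects onto the single state $W_x^\dagger W_y^\dagger|0\rangle$.
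Its overlap with the state (\ref{Jm}) has modulus $1/z$.
If $m$ edges join $x$ and $y$, the corresponding block of $X'$ thus has rank one, with nonzero eigenvalue $m/z^2$.

It is convenient to put
\begin{equation}
\mu(\lambda)=\frac{z+\lambda}{2z^2},\qquad \mathcal L=\{2m-z\},
\end{equation}
where $m$ runs over zero and the edge multiplicities.
The spectrum of $X$ lies in $\mu(\spec A\cup\mathcal L)$.

\section{Two-particle spectrum for uniform interaction}
Let $U_e=U\ne0$ and $\|A\|<z$.
We show that $H$ consists of three monotone functions of $A$ and finitely many flat levels.

Equation (\ref{w}) gives, for $E\ne0,\pm\Delta$,
\begin{align}
T(E)&\equiv J^\dagger(E-H_0)^{-1}J-V^{-1}\label{T}\\
&=\frac{2\Delta^2X}{E(E^2-\Delta^2)}+\frac{E-2\Delta/z}{E(E-\Delta)}-\frac1U\nonumber\\
&=\frac{2\Delta^2}{E(E^2-\Delta^2)}\,\bigl[X-\mu(F(E))\bigr],\label{TX}
\end{align}
with the cubic polynomial
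\begin{equation}
F(E)=-z+\frac{z^2(E+\Delta)}{\Delta^2}\left[\frac{E(E-\Delta)}U-E+\frac{2\Delta}z\right].\label{F}
\end{equation}
Independently of $U$,
\begin{equation}
F(-\Delta)=-z,\quad F(0)=z,\quad F(\Delta)=3z-2z^2\le-z.\label{Fv}
\end{equation}
For $|\lambda|<z$, the equation $F(E)=\lambda$ therefore has three simple roots.
They are $E_1(\lambda)\in(-\Delta,0)$, $E_2(\lambda)\in(0,\Delta)$, and $E_3(\lambda)$, which lies above $\Delta$ if $U>0$ and below $-\Delta$ if $U<0$.
Each is analytic and strictly monotone in $\lambda$.
The signs of the slopes are
\begin{equation}
(\eta_1,\eta_2,\eta_3)=(+,-,\operatorname{sgn}U).
\end{equation}
Note that $\eta_n$ is also the sign of $E_n(E_n^2-\Delta^2)$.

We now construct the states.
The operator $Q=M^\dagger(z+A)^{-1/2}$ is an isometry, and $XQ=Q\mu(A)$.
Since $0<\mu(\lambda)<1/z$ for $|\lambda|<z$, the three operators $w_s\equiv w_s(\mu(A))$ are positive and invertible.
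By Eq.~(\ref{w}),
\begin{equation}
S_s=\Pi_sJQ\,w_s^{-1/2}
\end{equation}
are isometries with orthogonal ranges.
They obey $JQ=\sum_sS_sw_s^{1/2}$ and $J^\dagger S_s=Qw_s^{1/2}$.
Inserting these relations into Eq.~(\ref{H}), we find
\begin{equation}
HS_{s'}=\sum_sS_s\mathsf H_{ss'},\quad
\mathsf H_{ss'}=s\Delta\,\delta_{ss'}+U\sqrt{w_sw_{s'}}.\label{H3}
\end{equation}
All entries are functions of $A$, so $\mathsf H$ can be diagonalized with $A$ replaced by a number $\lambda$.
The calculation in Eq.~(\ref{TX}) gives
\begin{align}
\det[E-\mathsf H(\lambda)]&=E(E^2-\Delta^2)\Bigl[1-U\sum_s\frac{w_s}{E-s\Delta}\Bigr]\nonumber\\
&=\frac{U\Delta^2}{z^2}\,[F(E)-\lambda].\label{det}
\end{align}
The normalized eigenvectors $v_{sn}(\lambda)\propto\sqrt{w_s}/(E_n-s\Delta)$ are real analytic on $(-z,z)$.
Thus $\Phi_n=\sum_sS_sv_{sn}(A)$ are isometries into the doublon subspace, with orthogonal ranges, and
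\begin{equation}
H\,\Phi_n=\Phi_n\,E_n(A),\qquad n=1,2,3.\label{main}
\end{equation}

These maps are local.
Each $\Phi_n$ is a sum of finite-range operators $\Pi_sJM^\dagger$ times analytic functions of $A$.
Such functions are approximated on $[-\|A\|,\|A\|]$ by polynomials, with an error exponentially small in the degree.
The matrix elements of $\Phi_n$ therefore decay exponentially with graph distance.
For a periodic network, $\Phi_n$ also intertwines the lattice translations.

It remains to account for all other states.
The orthogonal complement of the range of $Q$ has an orthonormal basis of eigenvectors $f$ of $X$, with eigenvalues $\mu(\lambda)$, $\lambda\in\mathcal L$.
For each $f$, the vectors $\Pi_sJf$ span an invariant space.
There $H$ is the matrix $\mathsf H(\lambda)$, with the rows and columns having $w_s=0$ removed.
By Eq.~(\ref{w}), these spaces are orthogonal to each other and to the ranges of the $\Phi_n$.
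All of them together span an $H_0$-invariant space containing the range of $J$, so $H=H_0$ on what is left.
Hence {\it outside the three copies (\ref{main}), $H$ has only finitely many energies, and each satisfies}
\begin{equation}
F(E)\in\mathcal L\quad\text{or}\quad E\in\{0,\pm\Delta\}.\label{flat}
\end{equation}

For the ladder, Eq.~(\ref{H3}) is the three-band problem of Refs.~\cite{Flannigan,Pelegri2}.
The reduction to an adjacency matrix is similar in spirit to that for equilateral metric graphs \cite{Below}.

\section{Universal topological subspace}
\subsection{Embedding of an arbitrary model}
Let $K\ne0$ be a bounded Hermitian matrix with at most $D\ge1$ nonzero off-diagonal elements in each row.
This includes all bounded finite-range lattice Hamiltonians, with or without disorder and boundaries.
We construct a network whose doublons reproduce $K$.

The matrix $K'=1+K/(2\|K\|)$ has its spectrum in $[\frac12,\frac32]$.
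Its elements have modulus less than 2, so each is a sum of two phase factors,
\begin{equation}
K'_{xy}=e^{i\theta_{xy}}+e^{i\theta'_{xy}}.
\end{equation}
Take two vertices $(x,1)$ and $(x,2)$ for every orbital $x$.
For each ordered pair with $x=y$ or $K_{xy}\ne0$, draw two edges from $(x,1)$ to $(y,2)$, with phases $\theta_{xy}$ and $\theta'_{xy}$.
If row $x$ has only $D_x<D$ nonzero off-diagonal elements, add $D-D_x$ pairs of edges from $(x,1)$ to $(x,2)$, with phases $0$ and $\pi$.
These pairs cancel in $A$.
The graph has no loops, and
\begin{equation}
z=2D+2,\qquad A=K'\otimes\sigma_x\cong K'\oplus(-K').
\end{equation}
In particular $\|A\|<z$.
The network has finite hopping range if $K$ does, and can be chosen periodic if $K$ is periodic.

Restricting $\Phi_n$ to $\sigma_x=\pm1$, we obtain six exponentially local isometries with
\begin{equation}
H\,\Phi_{n,\pm}=\Phi_{n,\pm}\,E_n(\pm K').\label{univ}
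\end{equation}
Their energy windows $I_{n,\pm}=E_n(\pm[\frac12,\frac32])$ are disjoint.
Since $z$ is even, Eqs.~(\ref{Fv}) and (\ref{flat}) show that $F(E)$ is an even integer at every flat level.
No flat level can therefore lie in a window.

We have proved the following.
{\it For every $K$ there is a complete flat-band system such that, for every $U\ne0$, the entire two-boson Hamiltonian in each window $I_{n,\pm}$ is equivalent to a strictly monotone function of $K$, through an exponentially local isometry.}

The spectral projectors of $H$ in a window are exactly the images of those of $K$.
Gaps, multiplicities and spectral types are reproduced, and so are exponentially localized edge, hinge and corner modes.
For periodic $K$, the isometry is an isomorphism of Bloch bundles, so all Chern classes agree, in every dimension.
A symmetry of $K$ also acts on the embedded subspace through $\Phi_{n,\pm}$.
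We do not claim that it extends to an on-site symmetry of the bosons.

Conversely, nothing beyond finite-range one-body models can arise.
Let $h$ be any one-body Hamiltonian with range $\rho$ and only $p$ distinct energies.
Its spectral projectors $P_\alpha$ are polynomials of degree $p-1$ in $h$.
The vectors $(P_\alpha\otimes P_\beta+P_\beta\otimes P_\alpha)J|i\rangle$ span an $H_0$-invariant space containing the range of $J$.
This space is invariant under $H$, and $H=H_0$ on its complement.
Within it the particles are at most $2(p-1)\rho$ apart.
It is thus an invariant subspace of $H$ truncated to such configurations, which is a finite-range one-body Hamiltonian for the center of mass.

\subsection{Chern bands of doublons}
A simple example needs no parallel edges.
Take the square graph, so that $z=4$.
The sites form a checkerboard bilayer in which all hopping amplitudes have modulus $\Delta/8$.
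Choose the $\theta_e$ to have flux $2\pi/3$ per square.
Then $A$ is the Hofstadter Hamiltonian, with bands
\begin{equation}
[-1-\sqrt3,-2],\quad[1-\sqrt3,\sqrt3-1],\quad[2,1+\sqrt3].
\end{equation}
Their Chern numbers are $(1,-2,1)$ for a suitable orientation \cite{TKNN}.

By Eq.~(\ref{main}), there are nine dispersive doublon bands for every $U\ne0$, each with Chern number $1$ or $-2$.
The set $\mathcal L=\{-4,-2\}$ meets neither of the two open gaps of $A$.
The single particles remain caged, and their spectrum does not depend on the flux.

\section{Bulk--edge correspondence}
The boundary of the network in Sec.~V was built to match that of $K$.
We now treat an arbitrary straight boundary in two dimensions.
The argument does not use flatness.

\subsection{General two-boson Hubbard model}
Consider Eq.~(\ref{H}) on $\mathbb Z^2$, with a fixed finite number of sites per cell.
Let $h$ be bounded, Hermitian and of finite range.
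Let the real on-site couplings satisfy $0<\inf|U_i|\le\sup|U_i|<\infty$.
No periodicity is assumed.
A hat denotes the system on the half-plane $x_2\ge0$.
It obeys the same assumptions and agrees with the bulk beyond a finite distance from the edge.
Fix a real energy
\begin{equation}
E\notin\spec H\cup\spec H_0\cup\spec\hat H_0.\label{gap}
\end{equation}
The last condition prevents a pair from dissociating at the edge.

Edge modes are counted by the Fredholm index \cite{KRS,Fonseca}
\begin{equation}
N[Y]=\ind\left(\Theta\,e^{-2\pi ig(Y)}\,\Theta+1-\Theta\right).\label{N}
\end{equation}
Here $\Theta$ projects onto configurations whose center of mass has $x_1\ge0$, and $g$ drops smoothly from 1 to 0 in a small interval around zero.
For a system periodic along the edge, the Toeplitz index formula identifies $N[\hat H-E]$ with the signed number of edge bands crossing $E$.
The Appendix defines a class of {\it admissible} operators for which $N$ exists.
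It also shows that $N$ vanishes on invertible operators, adds under direct sums, and is constant on continuous admissible paths.

We use the one-body BEC \cite{KRS,Elbau} in the form given in Ref.~\cite{Fonseca} (main theorem and the remark following it).
Let $Y$ be an invertible Hermitian one-body operator on the plane, with exponentially decaying matrix elements.
Let $p$ be its negative spectral projector, and let $\chi$ restrict to the half-plane.
Then
\begin{equation}
N[\chi Y\chi]=\Ch(p)\equiv\ind(p\,\mathcal U p+1-p),\label{one}
\end{equation}
where $\mathcal U=e^{i\arg(x_1+ix_2)}$.
For periodic $p$, this is the usual Chern number, and Eq.~(\ref{one}) fixes our orientation.

To reduce the two-body problem to Eq.~(\ref{one}), put $G=(E-H_0)^{-1}$ and
\begin{gather}
Z=\begin{pmatrix}H_0-E&J\\J^\dagger&-V^{-1}\end{pmatrix},\\
R_1=\begin{pmatrix}1&0\\VJ^\dagger&1\end{pmatrix},\qquad
R_2=\begin{pmatrix}1&GJ\\0&1\end{pmatrix}.\nonumber
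\end{gather}
With $T(E)$ defined by Eq.~(\ref{T}), multiplication gives
\begin{equation}
\begin{split}
R_1^\dagger ZR_1&=(H-E)\oplus(-V^{-1}),\\
R_2^\dagger ZR_2&=(H_0-E)\oplus T(E).
\end{split}\label{cong}
\end{equation}
Thus Eq.~(\ref{gap}) makes $T(E)$ invertible.
It acts on single sites, and its matrix elements decay exponentially by the Combes--Thomas bound on $G$.
We define the bulk invariant $C(E)$ as the Chern number of its negative spectral projector.
The zero modes of $T(E)$ are commonly used to find bound states \cite{Iskin}; here $E$ is instead held fixed in a gap.

The identities (\ref{cong}) also hold with hats.
As shown in the Appendix, $\hat T(E)$ is admissible and has the same index as $\chi T(E)\chi$.
By Eq.~(\ref{one}), this index is $C(E)$.
Now scale the off-diagonal blocks of $\hat R_1$ and $\hat R_2$ to zero.
Both matrices stay invertible, so we obtain an admissible path from $(\hat H_0-E)\oplus\hat T(E)$, through $\hat Z$, to $(\hat H-E)\oplus(-\hat V^{-1})$.
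The invertible summands $\hat H_0-E$ and $-\hat V^{-1}$ contribute nothing.
We conclude that, {\it under condition (\ref{gap}), the two-boson edge index exists and}
\begin{equation}
N[\hat H-E]=C(E).\label{BEC}
\end{equation}
In particular, edge spectrum fills every interval on which Eq.~(\ref{gap}) holds and $C\ne0$.
The interactions near the edge do not affect the count.

For ordinary bound states, $C$ is the Chern number of the two-body bands themselves.
Suppose that the bulk is periodic, all $U_i<0$, and $E$ lies in a gap below $\spec H_0$.
Then $H_0-E$ and $-V^{-1}$ are positive.
At each total momentum, the same path in the bulk deforms the finite-dimensional negative subspace of $T(E)$ continuously into that of $H-E$.
Hence $C(E)$ is the total Chern number of the bound-state bands below $E$.
For a plain cut, $\hat h=\chi h\chi\ge\min\spec h$, so Eq.~(\ref{gap}) holds automatically.
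Two fermions in a spin singlet obey the same Eq.~(\ref{H}).
This proves the correspondence anticipated in Ref.~\cite{Alyuruk}, for all gaps below the continuum and at every attraction.

\subsection{Chiral doublon edge mode}
Consider a Creutz network on a $\mathbb Z^2$-periodic graph, with uniform $U$ and arbitrary phases satisfying $\|A\|<z$.
Assign parallel rungs to the same cell, and cut the lattice without compensating the boundary in any way.
A cage that retains $l$ rungs has one-body energies among $\Delta/2$ and $\Delta/2-l\Delta/z$.
Thus $\spec H_0$ and $\spec\hat H_0$ lie in the finite set
\begin{equation}
\mathcal E=\{l\Delta/z:\ l=-z,\dots,z\}.
\end{equation}
Take $\lambda\in(-z,z)$ outside $\spec A\cup\mathcal L$, with $E=E_n(\lambda)\notin\mathcal E$.
By Sec.~IV, condition (\ref{gap}) holds.

By Eq.~(\ref{TX}), $T(E)$ is a positive multiple of $\eta_n[X-\mu(\lambda)]$.
The part $X'$ acts within cells and has no Chern number.
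On the states $|e,+\rangle$, the negative projector of $X-\mu(\lambda)$ is $1-Q(1-p_\lambda)Q^\dagger$, where $p_\lambda$ projects onto $A<\lambda$.
Taking a complement reverses the Chern number.
Conjugation by $Q$ preserves it, because the exponentially local isometry $Q$ intertwines $\mathcal U$ up to a compact operator.
Therefore
\begin{equation}
N[\hat H-E_n(\lambda)]=\eta_n\Ch(p_\lambda).\label{Nnet}
\end{equation}
The example of Sec.~V\,B thus has six doublon gaps, each with edge index $\pm1$, for every $U\ne0$.

\subsection{Robustness against disorder and dispersion}
Let $d>0$ be the distance from this $E$ to $\spec H\cup\mathcal E$.
Add any Hermitian finite-range one-body term $\delta h$ and any site-dependent $\delta U_i$ with
\begin{equation}
2\|\delta h\|+\sup_i|\delta U_i|<d,\qquad\sup_i|\delta U_i|<|U|.
\end{equation}
As the perturbation is switched on, each spectrum in Eq.~(\ref{gap}) moves by less than $d$.
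Hence $T(E)$ varies continuously and stays invertible, and $C(E)$ is constant.
By Eq.~(\ref{BEC}), the edge index keeps the value (\ref{Nnet}).
This is true even if the perturbation destroys flatness, local parity conservation and translation invariance.

\section{Modulated interaction in the ladder}
We finally solve the model of Ref.~\cite{KMH} at arbitrary coupling.
In the doublon subspace, let $c_j$ and $d_j$ be the amplitudes of $r_{j,j}^{\otimes2}$ and $r_{j-1,j}^{\otimes2}$.
Let $\psi_j$ be the amplitude of $r^\dagger_{j,j}r^\dagger_{j,j+1}|0\rangle$.
Within a cage $h=-\frac\Delta2\sigma_x$, and Eq.~(\ref{Jp}) with $\theta_j=\pi$ gives
\begin{equation}
\begin{split}
E\psi_j&=-\tfrac\Delta{\sqrt2}(c_j+d_{j+1}),\\
E(c_j+d_j)&=-\tfrac\Delta{\sqrt2}(\psi_j+\psi_{j-1}),\\
(E-U_j)(c_j-d_j)&=-\tfrac\Delta{\sqrt2}(\psi_j-\psi_{j-1}).
\end{split}\label{lad}
\end{equation}
For the open ladder with rungs $j\ge0$, the same equations hold with $\psi_{-1}=0$.
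If $E$ differs from 0 and from all $U_j$, we can eliminate $c_j$ and $d_j$:
\begin{gather}
(E^2-\Delta^2)\psi_j=\tau_j(\psi_j-\psi_{j-1})+\tau_{j+1}(\psi_j-\psi_{j+1}),\nonumber\\
\tau_j(E)=\frac{\Delta^2U_j}{4(E-U_j)}.\label{SSH}
\end{gather}
For $E\simeq-\Delta$ and $|U_j|\ll\Delta$, this is the projected doublon Hamiltonian of Ref.~\cite{KMH}.
Its form is therefore exact, including at the open end, once the couplings are made energy dependent.

Let $U_j=U_0$ on even rungs and $U_j=U_1$ on odd rungs, with $U_0,U_1>0$ and $U_0\ne U_1$.
The attractive case follows by reversing the signs of $E$, $U_j$ and $\psi_j$.
Equation (\ref{SSH}) is now an SSH equation, with Bloch condition
\begin{equation}
\epsilon(E)\equiv E^2-\Delta^2-\tau_0-\tau_1=\pm|\tau_1+\tau_0e^{ik}|.
\end{equation}
We have $\epsilon(0)=-\Delta^2/2$ and $\epsilon(\pm\infty)=+\infty$.
Also, $\epsilon$ tends to $+\infty$ just below each pole $U_j$, and to $-\infty$ just above it.
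Its numerator is quartic, so it has exactly four zeros,
\begin{equation}
\omega_1<0<\omega_2<\min_jU_j<\omega_3<\max_jU_j<\omega_4.
\end{equation}
The energy $\omega_n$ lies in a gap of the bulk doublon spectrum unless $|\tau_0|=|\tau_1|$ there.
Define the bulk invariant $\nu_n$ as the winding number of $\tau_1(\omega_n)+\tau_0(\omega_n)e^{ik}$.
It is 1 if $|\tau_0|>|\tau_1|$, and 0 if $|\tau_0|<|\tau_1|$.

The sign of $\tau_0^2-\tau_1^2$ is that of
\begin{equation}
(U_0-U_1)\,E\,(E-U_*),\qquad U_*=\frac{2U_0U_1}{U_0+U_1}.
\end{equation}
The point $U_*$ lies between the poles, and $\epsilon(U_*)=U_*^2-\Delta^2$.
Hence $\omega_3>U_*$ exactly when $U_*<\Delta$.
For $U_0>U_1$ we obtain
\begin{equation}
(\nu_1,\nu_2,\nu_3,\nu_4)=
\begin{cases}(1,0,1,1),&U_*<\Delta,\\(1,0,0,1),&U_*>\Delta.\end{cases}
\end{equation}
For $U_0<U_1$, each $\nu_n$ is replaced by $1-\nu_n$.

At $E=\omega_n$ the open ladder has the solution
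\begin{equation}
\psi_{2l}=(-\tau_1/\tau_0)^l,\qquad\psi_{2l+1}=0,\label{edge}
\end{equation}
which is normalizable exactly when $\nu_n=1$.
To exclude other modes, order the amplitudes as $d_0,c_0,\psi_0,d_1,\dots$.
Then $H$ is tridiagonal, with period six and nonzero off-diagonal elements.
The transfer matrix over one period has determinant one.
A normalizable solution must therefore obey $(\psi_1,d_2)=\kappa(\psi_{-1},d_0)$ with $|\kappa|<1$, so $\psi_1=0$.
There are three cases.
\begin{itemize}
\item If $E\notin\{0,U_0,U_1\}$, a nonzero solution needs $\psi_0\ne0$. Equation (\ref{SSH}) then gives $\epsilon(E)=0$ and the solution (\ref{edge}).
\item If $E=U_0$ or $U_1$, the last line of Eq.~(\ref{lad}) gives $\psi_0=0$. Then $c$ and $d$ vanish on the other rung, and so does the whole solution.
\item If $E=0$, Eq.~(\ref{lad}) gives $\psi_0=0$ and $d_0=c_0=-d_1=-c_1=d_2$, which is incompatible with $|\kappa|<1$.
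\end{itemize}

Thus {\it at every coupling, the doublon subspace of the half-infinite ladder has exactly $\nu_n$ edge modes at $\omega_n$, and no other normalizable eigenstate.}
The mode at $\omega_1$ is the one found in Ref.~\cite{KMH}, and its gap never closes.
The third gap closes at $U_*=\Delta$, where $\nu_3$ changes and the solution (\ref{edge}) is extended.
In terms of the couplings of Ref.~\cite{KMH}, this transition line is
\begin{equation}
\frac1{U_{\rm even}}+\frac1{U_{\rm odd}}=\frac1{t_1}.
\end{equation}
It passes through the band-touching point of the uniform ladder noted in Ref.~\cite{Pelegri2}.

\section{Conclusion}
Complete flatness restricts the band topology of one particle, but places no such restriction on two.
With a uniform on-site interaction of any strength, Creutz networks contain every finite-range one-body model as an exact, spectrally isolated doublon subspace.
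In two dimensions, the edge modes of a pair are counted by the Chern number of $T(E)$, and this correspondence extends to dispersive and disordered Hubbard models.
For the modulated ladder, the embedded SSH structure is exact and has a transition at finite coupling.

All results concern two particles, and Eq.~(\ref{BEC}) excludes energies at which a pair can dissociate along the edge.
Such energies, and the phases at finite doublon density, remain open.

\section*{Appendix: Edge index for two particles}
We adapt the use of boundary ideals in the one-body problem \cite{KRS,Kubota}.
The Hilbert space is the direct sum of the two-boson and one-body spaces on the half-plane.
A site $i$ in the second summand is assigned the position of the configuration $\{i,i\}$.
Operators on one summand are extended by the identity when their index is taken.

Let $\mathcal A$ be the norm closure of the bounded finite-range operators.
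It is a $C^*$-algebra, and contains $\hat G$, $\hat Z$ and $\hat R_{1,2}$.
Let $\mathcal I$ be the norm closure of those finite-range operators supported on configurations in which the particles are within a bounded distance of each other and of the edge.
Multiplication by a finite-range operator enlarges this distance by a finite amount, so $\mathcal I$ is a two-sided ideal.
For each generating operator $a$, the commutator $[\Theta,a]$ has finite rank.
It is therefore compact for all $a\in\mathcal I$.

A Hermitian $Y\in\mathcal A$ is admissible if it is invertible modulo $\mathcal I$.
This property is preserved by $Y\to R^\dagger YR$ for invertible $R\in\mathcal A$.
A direct sum is admissible exactly when both summands are.
Choose $g$ to vary only inside the gap at zero of $Y$ in $\mathcal A/\mathcal I$.
Then $u=e^{-2\pi ig(Y)}$ is unitary and $u-1\in\mathcal I$.
Hence $[\Theta,u]$ is compact, and the operator in Eq.~(\ref{N}) is Fredholm.

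Linear interpolation shows that its index does not depend on $g$.
On a norm-continuous admissible path, a single $g$ can be used and $u$ is continuous, so the index is constant.
Additivity follows from that of the Fredholm index.
If $Y$ is invertible, $g$ can be chosen so that $u=1$, and $N[Y]=0$.

It remains to compare $\hat T$ with $\chi T\chi$.
For finite-range one-body operators $a$ and $b$, the product $\chi a(1-\chi)b\chi$ is supported near the edge.
Both $T$ and $T^{-1}$ are norm limits of finite-range operators.
Thus $\chi T^{-1}\chi$ inverts $\chi T\chi$ modulo $\mathcal I$.

Next, by Eq.~(\ref{gap}), polynomials $q(\xi)$ approximate $(E-\xi)^{-1}$ uniformly on $\spec H_0\cup\spec\hat H_0$.
For each $q$, the operators $\hat J^\dagger q(\hat H_0)\hat J$ and $\chi J^\dagger q(H_0)J\chi$ agree beyond a finite distance from the edge.
So do $\hat V^{-1}$ and $\chi V^{-1}\chi$.
Taking the limit gives $\hat T-\chi T\chi\in\mathcal I$.
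The straight path between the two operators is therefore admissible, and $N[\hat T]=N[\chi T\chi]$.

\end{document}
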